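\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sm}{sm}
\allowdisplaybreaks

\title{Optimal Total Variation Bounds for Monochromatic Stars}
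\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the number of monochromatic $r$-stars, $r\ge2$, when the vertices of a graph receive independent uniform colors from a set of size $c$. Bhattacharya and Mukherjee showed that if $\E T$ stays bounded, then every limit of $T$ is a sum of independent polynomials of Poisson variables. We prove that, for every graph and every $c$, the total variation distance from $T$ to an explicit sum of this form is at most $C_r\min\{1,\E T\}(\E T/c)^{1/(r+1)}$. Complete graphs attain this bound up to a constant, however the parameters of the sum are chosen. Thus the approximation holds uniformly over graphs exactly in the range $\E T=o(c)$, and for bounded mean its optimal rate is $c^{-1/(r+1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph, and give its vertices independent colors $X_v$, uniform on $\{1,\dots,c\}$. For a fixed graph $H$, write $N(H,G)$ for the number of copies of $H$ in $G$, and $T(H,G)$ for the number of copies whose vertices all have the same color. If $G$ is a friendship network and the colors are birthdays, then $T(K_2,G)$ counts pairs of friends with a common birthday, and $T(K_{1,r},G)$ counts the ways in which a person shares a birthday with $r$ friends.

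For edges there is an error bound that needs no assumption on the graph. Barbour, Holst and Janson \cite[Theorem 5.G]{BHJ} proved that
\begin{equation}\label{eq:bhj}
\dtv\big(T(K_2,G),\Pois(|E|/c)\big)\le \frac{\sqrt{8|E|}}{c}.
\end{equation}
Further limit theorems for edges are in \cite{BDM}.

For stars the Poisson law is no longer universal. Bhattacharya and Mukherjee \cite{BM} proved that if $c\to\infty$ and $\E T(K_{1,r},G)$ stays bounded, then every limit law of $T(K_{1,r},G)$ belongs to the class $\cY_r$ of laws of
\begin{equation}\label{eq:class}
\sum_{v\ge1}\binom{T_v}{r}+\sum_{k=1}^{r+1}kZ_k .
\end{equation}
Here $T_v\sim\Pois(\theta_v)$ and $Z_k\sim \Pois(\lambda_k)$ are independent, and $\sum_v\theta_v^r<\infty$. Their proof compares moments and gives no rate. For other graphs $H$, Poisson limits and linear combinations of them have been obtained under second moment conditions \cite{BMM} and for dense $G$ \cite{BMdense}; see \cite{XB} for hypergraphs. These results also concern bounded means. Stein's method gives rates for Poisson approximation in the multiple birthday problem \cite{AGG}, but we know of no bound for the approximation \eqref{eq:class} in a general graph.

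In this paper we prove the analogue of \eqref{eq:bhj} for stars and show that it is sharp. In particular, \eqref{eq:class} continues to describe $T(K_{1,r},G)$ in total variation when the mean grows at any rate $o(c)$.

\subsection{Approximating the Number of Monochromatic $r$-Stars}

Fix $r\ge2$. Let $d_v$ be the degree of $v$, assume that $N:=N(K_{1,r},G)=\sum_v\binom{d_v}{r}\ge1$, and put
\[
T:=T(K_{1,r},G),\qquad \mu:=\E T=\frac{N}{c^r},\qquad \delta:=\frac{N^{1/(r+1)}}{c}=\Big(\frac{\mu}{c}\Big)^{1/(r+1)} .
\]
A \emph{center} of an $(r+1)$-set $S\subseteq V$ is a vertex of $S$ adjacent to all its other vertices. A \emph{star} is thus a pair $(w,S)$ in which $w$ is a center of $S$. Let $B:=\{v:d_v>c\}$, and let $k(S)$ be the number of centers of $S$ outside $B$. Define families of $(r+1)$-sets as follows:
\begin{itemize}
\item[--] for $v\in B$, $\cF_v$ consists of all sets that have $v$ as a center;
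\item[--] for $v\notin B$, $\cF_v$ consists of the sets whose only center outside $B$ is $v$.
\end{itemize}
Our parameters are
\begin{equation}\label{eq:param}
\theta_v:=\frac{(r!\,|\cF_v|)^{1/r}}{c}\quad(v\in V),\qquad \lambda_k:=\frac{|\{S:k(S)=k\}|}{c^r}\quad(2\le k\le r+1).
\end{equation}

\begin{thm}\label{th:main}
Let $Y:=\sum_{v\in V}\binom{T_v}{r}+\sum_{k=2}^{r+1}kZ_k$, where $T_v\sim\Pois(\theta_v)$ and $Z_k\sim\Pois(\lambda_k)$ are independent with parameters \eqref{eq:param}. There is a constant $C_r$, depending only on $r$, such that for every $G$ and every $c$,
\[
\dtv(T,Y)\le C_r\min\{1,\mu\}\,\frac{N(K_{1,r},G)^{1/(r+1)}}{c}.
\]
\end{thm}

Every star is counted exactly once in \eqref{eq:param}, so $\E Y=\mu$. Example \ref{ex:bm} recovers the limit found in \cite{BM}. Example \ref{ex:cone} shows why the vertices of $B$ need separate treatment once the mean grows. No other choice of parameters improves the bound.

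\begin{thm}\label{th:lower}
There is $a_r>0$ such that if $G=K_m$ with $r+2\le m\le a_rc$, then $\dtv(T,Y)\ge a_r\min\{1,\mu\}\,\delta$ for every $Y$ with law in $\cY_r$.
\end{thm}

\begin{cor}\label{cor:range}
If $c$ is large enough in terms of $r$, and $1\le M\le c$, then up to factors depending only on $r$,
\[
\sup_{G:\ \E T\le M}\ \inf_{Y\in\cY_r}\dtv(T,Y)\asymp\Big(\frac Mc\Big)^{1/(r+1)} .
\]
\end{cor}

The proofs are in Section \ref{sec:proofs}, examples are in Section \ref{sec:examples}, and Section \ref{sec:conclusion} lists some questions.

\section{Proofs of Theorems \ref{th:main} and \ref{th:lower} and Corollary \ref{cor:range}}\label{sec:proofs}

The proof of Theorem \ref{th:main} has four steps.
\begin{enumerate}
\item We sort the vertices by degree and group the stars into blocks and a remainder (Section \ref{sec:decomp}).
\item We show that the blocks make the law of the count smooth (Section \ref{sec:smooth}).
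\item We use this smoothness to replace the blocks, one at a time, by independent variables (Section \ref{sec:blocks}).
\item We expand the logarithm of the generating function of the remainder (Section \ref{sec:rem}).
\end{enumerate}
Splitting by degree follows \cite{BM}. Step (3) combines a Lindeberg argument with a smoothness factor, as in Boutsikas and Vaggelatou \cite{BV}, with coordinatewise resampling, as in Chatterjee \cite{Ch}. The induction in step (4) is modeled on proofs of zero-freeness for the Potts model \cite{So,BDPR,LSS}. The passage from the expansion to total variation is Kerstan's method \cite{Ke,Ro}.

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $r$, as does the small constant $\kappa>0$, which may change from line to line. We write $e(t)=e^{2\pi it}$. Since $\dtv(T,Y)\le\min\{1,2\mu\}$, we may and do assume that $\delta$ is smaller than a suitable constant depending on $r$.

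\subsection{Decomposing $G$}\label{sec:decomp}

Put
\[
p:=1/c,\qquad n:=N^{1/(r+1)},\qquad D:=4r^2n,\qquad x_v:=pd_v .
\]
Then $p\le\delta=pn$ and $p\mu=\delta^{r+1}$. Call $v$ \emph{light} if $d_v\le rn$, \emph{low} if $d_v\le D$, and a \emph{hub} if $d_v>D$. Hubs have $x_v>\delta$, and every vertex of $B$ is a hub. As $\binom dr\ge(d/r)^r$ for $d\ge r$, at most $n$ vertices are not light, and
\begin{equation}\label{eq:deg}
p\sum_{v:\,d_v\ge r}x_v^r\lesssim\delta^{r+1}.
\end{equation}
For every vertex $w$ and $1\le j\le r$ it follows that
\begin{equation}\label{eq:nbr}
p\sum_{u\sim w}x_u^j\lesssim\delta^j(x_w+\delta).
\end{equation}
Indeed, light neighbors contribute at most $(r\delta)^jx_w$, and the others satisfy $x_u^j\le\delta^{j-r}x_u^r$.

Let $v$ be a hub. Choosing vertices greedily and using $n+r(rn+1)\le d_v/2$, we find at least $(d_v/2)^r/r!$ independent $r$-sets of light neighbors of $v$. Each forms a member of $\cF_v$ together with $v$. Hence $x_v/2\le\theta_v\le x_v$. Let $\cE_v$ be the family of $(r+1)$-sets that contain $v$ and have a center outside $B\cup\{v\}$. By \eqref{eq:nbr},
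\begin{equation}\label{eq:Ev}
p^r|\cE_v|\le p\sum_{w\sim v}x_w^{r-1}\lesssim\delta^{r-1}x_v .
\end{equation}
A set centered at $v$ can lie outside $\cF_v$ only if $v\notin B$ and the set is in $\cE_v$. Therefore
\begin{equation}\label{eq:theta}
0\le x_v^r-\theta_v^r\lesssim px_v^{r-1}+\mathbf 1\{v\notin B\}\,\delta^{r-1}x_v .
\end{equation}

Fix a large power of two $L_0=L_0(r)$. Let $\cH_0$ be the class of hubs with $x_v<L_0$. For each power of two $L\ge L_0$, let $\cH_L$ be the class of hubs with $L\le x_v<2L$, and call it \emph{sparse} if $|\cH_L|<L^{1/7}$. Let $\cP\subseteq B$ be the union of the sparse classes, and let $\cR$ be the set of all other hubs. With $x_*:=\max_{v\in\cP}x_v$ we have $|\cP|\lesssim x_*^{1/7}$ and $x_*^r\lesssim\mu$. So if $\cP\neq\emptyset$, then
\begin{equation}\label{eq:P}
\mu\gtrsim1,\qquad \sum_{v\in\cP}x_v^{-1/6}\lesssim1,\qquad p|\cP|^2x_*\lesssim p\mu\le\delta .
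\end{equation}
We also put $\sigma:=\sum_{v\in\cR}x_v^r\lesssim\mu$.

Next we group the stars into \emph{blocks}. Each block has an \emph{anchor}, a vertex of $\cR$ lying in all its stars, and a \emph{target} variable. Let $P_S\sim\Pois(p^r)$, with all the $P_S$ and $T_v$ independent of each other and of the coloring.
\begin{itemize}
\item[--] The \emph{main block} of $v\in\cR$ consists of the stars $(v,S)$ with $S\in\cF_v$. Its anchor is $v$ and its target is $\binom{T_v}{r}$.
\item[--] Suppose that $S$ meets $\cR$, that $k(S)\ge1$, and that $S\notin\cF_v$ for all $v\in\cR\setminus B$. Then the $k(S)$ stars $(w,S)$ with $w\notin B$ form a \emph{minor block}, with target $k(S)P_S$. Its anchor is an arbitrary $v\in S\cap\cR$. Note that $S\in\cE_v$.
\end{itemize}
The blocks are disjoint, and the number of monochromatic stars in a block has the same mean as its target. The stars in no block form the \emph{remainder}. Let $I_S$ indicate that $S$ is monochromatic, and let $M_v$ count the neighbors of $v$ with color $X_v$. The number of monochromatic stars in the remainder is
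\begin{equation}\label{eq:W0}
W_0:=\sum_{v\in\cP}\binom{M_v}{r}+\sum_{S:\,S\cap\cR=\emptyset}k(S)I_S .
\end{equation}

The \emph{overlap} of a block with anchor $v$ is the sum of $p^{|S\cup S'|-1}$ over all stars $(w,S)$ in the block and all stars $(w',S')$ outside it such that $S\cap S'$ contains a vertex other than $v$.

\begin{lem}\label{lm:overlap}
For each $v\in\cR$, the total overlap of the blocks anchored at $v$ is $O(\delta x_v^r)$.
\end{lem}

\begin{proof}
Write $p^{|S\cup S'|-1}=p^rp^{|S'\setminus S|}$ and $g_u:=\delta+x_u+x_u^r$. By \eqref{eq:nbr}, $p\sum_{u\sim w}g_u\lesssim\delta(x_w+\delta)$ for every $w$. There are three kinds of pairs.

(a) $w'\notin S$. Then $w'$ is adjacent to a vertex $u\in S\cap S'$ other than $v$. For given $S$ and $u$, the sum of $p^{|S'\setminus S|}$ is at most a constant times $p\sum_{w'\sim u}(1+x_{w'})^{r-1}\lesssim g_u$.

(b) $w'\in S\setminus\{v\}$, and either $S'\ne S$ or $w'\in B$. For given $S$ and $w'$, the sum of $p^{|S'\setminus S|}$ is $O(x_{w'}+x_{w'}^r)$. The term $S'=S$ is covered because $x_{w'}>1$ on $B$.

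Together (a) and (b) contribute $O(p^r\sum_S\sum_{u\in S\setminus\{v\}}g_u)$. The sets $S$ centered at $v$ give at most $x_v^{r-1}p\sum_{u\sim v}g_u\lesssim\delta x_v^r$. Every other $S$ has a center $w\sim v$ with $x_w\le1$. Separating $u=w$ from $u\neq w$, these sets give at most a constant times
\[
p\sum_{w\sim v,\ x_w\le1}\big(x_w^{r-1}g_w+x_w^{r-2}\delta(x_w+\delta)\big)\lesssim p\sum_{w\sim v}(x_w+\delta)^r\lesssim\delta^rx_v\le\delta x_v^r .
\]

(c) $w'=v$, or $S'=S$ and $w'\notin B\cup\{v\}$. We claim that one of $S,S'$ lies in $\cE_v$, the other is centered at $v$, and they coincide only if $v\in B$. For a minor block, $S\in\cE_v$, and $S'=S$ forces $w'\in B$, so that $w'=v$ in every case. For the main block, either $w'=v$ and $S'\in\cE_v\setminus\cF_v$, or $S'=S\in\cE_v\cap\cF_v$, which requires $v\in B$. This proves the claim. The two sets share at least two vertices, so by \eqref{eq:Ev} these pairs contribute
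\[
O\big(p^r|\cE_v|(x_v+x_v^{r-1})\big)=O\big(\delta^{r-1}(x_v^2+x_v^r)\big)=O(\delta x_v^r).\qedhere
\]
\end{proof}

\subsection{Smoothness}\label{sec:smooth}

For an integer-valued random variable $W$ let
\[
\sm(W):=\sum_j|\P(W=j)-2\P(W=j-1)+\P(W=j-2)|\le4,
\]
and write $\sm(W\mid\cG)$ for the same quantity under a conditional law. It is convex in the law, and it does not increase when an independent variable is added. For $|f|\le1$ and integers $a,b$,
\begin{equation}\label{eq:second}
\big|\E[f(W+a+b)-f(W+a)-f(W+b)+f(W)]\big|\le|ab|\sm(W).
\end{equation}
The first lemma is an instance of Weyl differencing.

\begin{lem}\label{lm:weyl}
Let $L\ge L_0$. Suppose $M$ is Poisson with mean in $[L/2,2L]$, or $M\sim j+\Bin(\ell,\frac12)$ with $j\ge0$, $\ell\ge L/2$ and $j+\ell\le5L$. Then $\Var\binom Mr\lesssim L^{2r-1}$, and
\[
\Big|\E\, e\Big(t\binom Mr\Big)\Big|\le\exp\big(-\kappa\min\{1,t^2L^{2r-1}\}\big)\qquad(|t|\le\tfrac12).
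\]
\end{lem}

\begin{proof}
The variance is at most a constant times $\E[(M-\E M)^2(M+L)^{2r-2}]\lesssim L^{2r-1}$.

Write $\E e(t\binom Mr)=(1-\gamma^2)e(\alpha)$ with $0\le\gamma\le1$, and let $Q(j):=t\binom jr-\alpha$. It suffices to show that $|t|L^{r-1/2}\lesssim\gamma$ whenever $\gamma$ is below a small constant. With $|\cdot|_{\mathbb T}$ the distance to the nearest integer, we have $\E|Q(M)|_{\mathbb T}^2\lesssim\gamma^2$. Let $J$ consist of $\lceil\sqrt L\rceil$ consecutive integers starting at $j_0:=\lceil\E M\rceil\asymp L$. Each point of $J$ has probability $\gtrsim L^{-1/2}$, so the average of $|Q|_{\mathbb T}$ over $J$ is $O(\gamma)$.

For $j$ in the left half $J'$ of $J$, average the identity
\[
Q(j)=\sum_{i=1}^{r+1}(-1)^{i-1}\binom{r+1}{i}Q(j+ih)
\]
over $1\le h\le|J|/(4r+4)$. This gives $|Q(j)|_{\mathbb T}\lesssim\gamma$ at every point of $J'$. Let $\widetilde Q(j)$ be $Q(j)$ minus its nearest integer. On $J'$ the $(r+1)$-st differences of $\widetilde Q$ are integers of size $O(\gamma)$, hence zero. So $\widetilde Q$ agrees on $J'$ with a polynomial of degree at most $r$. Lagrange interpolation at points of spacing $\asymp\sqrt L$ shows that its $i$-th difference at $j_0$ is $O(\gamma L^{-i/2})$. Thus
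\[
\Big|t\binom{j_0}{r-i}\Big|_{\mathbb T}\lesssim\gamma L^{-i/2}\qquad(1\le i\le r).
\]
We deduce $|t|L^{r-i}\lesssim\gamma L^{-i/2}$ by downward induction on $i$. The case $i=r$ holds because $|t|\le\frac12$. If it holds for some $i\ge2$, then $|t|\binom{j_0}{r-i+1}\lesssim\gamma L^{1-i/2}\le\gamma$. This number is then below $\frac12$ and equals its distance to the integers, which gives the case $i-1$. The case $i=1$ is the required bound.
\end{proof}

\begin{lem}\label{lm:fourier}
Let $\eta_i$ be independent integer-valued variables, let $s\ge1$ and $0<s_i\le s$, and put $\tau:=\sum_is_i$. Suppose that $\tau/s\gtrsim\tau^{1/(14r)}$, that $\Var\eta_i\lesssim s_i$, and that $|\E e(t\eta_i)|\le\exp(-\kappa s_i\min\{t^2,1/s\})$ for $|t|\le\frac12$. Then $\sm(\sum_i\eta_i)\lesssim1/\tau$.
\end{lem}

\begin{proof}
We may assume that $\tau$ is large, so that $\tau\ge2s$. Let $m:=\sum_i\E\eta_i$ and
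\[
\psi(t):=(e(t)-1)^2\,\E\, e\Big(t\Big(\sum_i\eta_i-m\Big)\Big),\qquad \Phi(t):=\exp\big(-\tfrac12\kappa\tau\min\{t^2,1/s\}\big).
\]
The derivative of $\E e(t(\eta_i-\E\eta_i))$ is $O(s_i|t|)$. Hence $|\psi|\lesssim t^2\Phi$ and $|\psi'|\lesssim(|t|+\tau|t|^3)\Phi$. For $t^2>1/s$, $\Phi(t)$ is smaller than any fixed negative power of $\tau$. Integrating over $|t|\le\frac12$ gives $\int|\psi|^2\lesssim\tau^{-5/2}$ and $\int|\psi'|^2\lesssim\tau^{-3/2}$. If $a_j$ are the second differences of the law of $\sum_i\eta_i$, then Cauchy--Schwarz and Parseval give
\[
\Big(\sum_j|a_j|\Big)^2\lesssim\sqrt\tau\sum_ja_j^2\Big(1+\frac{(j-m)^2}{\tau}\Big)\lesssim\tau^{-2}.\qedhere
\]
\end{proof}

List the blocks in any order and fix one of them. Let $Y'$ be the sum of the targets of the earlier blocks. Let $W$ be the number of monochromatic stars in the later blocks and the remainder.

\begin{lem}\label{lm:hybrid}
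Let $a,b$ be colors, and let $\cG$ be generated by their color classes. Conditionally on at most $2r+2$ given vertices receiving given colors from $\{a,b\}$,
\[
\E\sm(Y'+W\mid\cG)\lesssim\frac1{1+\sigma}.
\]
In particular, $\sm(Y'+W)\lesssim1/(1+\sigma)$.
\end{lem}

\begin{proof}
Give $v\in\cH_0$ the weight $x_v^r$, and give each vertex of a non-sparse class $\cH_L$ the weight $L^{2r-1}$. Choose a class of largest total weight $\tau$. Put $s:=L_0^r$ if this class is $\cH_0$, and $s:=L^{2r-1}$ if it is $\cH_L$. Then $\sigma\lesssim\tau(1+\sum_LL^{1-r})\lesssim\tau$, so we may assume that $\tau$ is large and aim for the bound $O(1/\tau)$. By the definition of a sparse class, $h:=\tau/s\gtrsim\tau^{1/(14r)}$.

Suppose first that the vertices of this class whose main blocks are earlier have weight at least $\tau/3$. We apply Lemma \ref{lm:fourier} to their targets. For $\cH_L$ the hypotheses follow from Lemma \ref{lm:weyl}. For $\cH_0$ they hold because $\binom{T_v}{r}$ has second moment $O(x_v^r)$, vanishes with probability $\gtrsim1$, and equals $1$ with probability $\gtrsim x_v^r$. Thus $\sm(Y')\lesssim1/\tau$, and we are done.

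Otherwise, the set $\cS$ of vertices of this class whose main blocks are later has weight at least $\tau/3$. Pair the colors, and let $V_i:=\{u:X_u\in\{2i-1,2i\}\}$ for $i\le c/2$. For the moment ignore the conditioning. We define an increasing property $E^+$ and a decreasing property $E^-$ of the set $V_i$, and call $V_i$ \emph{good} if it has both.

\emph{The class $\cH_0$.} Property $E^+$ says that $V_i$ contains some $w\in\cS$ and at least $r$ of its neighbors. Property $E^-$ says that $V_i$ contains at most one $w\in\cS$, that such a $w$ has at most $r$ neighbors in $V_i$, and that none of these has a second neighbor in $V_i$. A union bound gives $\P(E^+)\lesssim p\tau$. Using the independent $r$-sets of light neighbors from Section \ref{sec:decomp},
\[
\P(V_i\text{ is good})\ge\sum_{w\in\cS}(2p)^{r+1}\frac{(d_w/2)^r}{r!}(1-2p)^{n+d_w+r^2n}\gtrsim p\tau .
\]

\emph{The class $\cH_L$.} Property $E^+$ says that $V_i$ contains some $w\in\cS$ and at least $L$ of its light neighbors. Property $E^-$ says that $V_i$ contains at most one $w\in\cS$, that such a $w$ has at most $5L$ neighbors in $V_i$, and that at most $L/2$ of its light neighbors in $V_i$ have a second neighbor in $V_i$. Clearly $\P(E^+)\le2p|\cS|$. Given $w\in V_i$, its number of light neighbors in $V_i$ is binomial with mean at least $3L/2$, and its number of neighbors in $V_i$ is binomial with mean at most $4L$. The expected number of those light neighbors that have a second neighbor in $V_i$ is $O(\delta L)$, and $V_i$ contains another vertex of $\cS$ with probability at most $2\delta$. As $L_0$ is large and $\delta$ is small, $\P(V_i\text{ is good})\ge p|\cS|$.

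In both cases the number of good sets has mean $\asymp h$. It is the number of $i$ with $E^+$, minus the number of $i$ with $E^+$ but not $E^-$. Both are sums of increasing indicator functions of the individual sets $V_i$, and both have mean $O(h)$. The variables $\mathbf 1\{u\in V_i\}$ are negatively associated. Increasing functions of disjoint groups of such variables are again negatively associated, so the Chernoff bounds apply to both sums \cite{DR}. Hence there are $\gtrsim h$ good sets, except with probability $2e^{-\kappa h}\lesssim1/\tau$. The conditioned coloring is obtained by overwriting at most $2r+2$ colors, which changes $O(1)$ of the sets $V_i$. The same conclusion therefore holds for it, even after discarding the pairs that contain $a$ or $b$.

In each remaining good set, call a neighbor of $w$ \emph{pendant} if $w$ is its only neighbor in that set. Reveal all the sets $V_i$ and the colors of all vertices that are not pendant. This determines $\cG$, and leaves the pendant vertices with independent fair choices between two colors. As $r\ge2$, a monochromatic star containing a pendant vertex is centered at the corresponding $w$ and has no other center. It thus lies in the main block of $w$, and is counted by $W$. Consequently $W$ is conditionally a constant plus $\gtrsim h$ independent variables. These are Bernoulli$(2^{-r})$ for the class $\cH_0$. For the class $\cH_L$ they have the form $\binom Mr$, with $M$ a shifted binomial as in Lemma \ref{lm:weyl}. Lemma \ref{lm:fourier} and convexity finish the proof.
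\end{proof}

\subsection{Contribution from the Blocks}\label{sec:blocks}

Let $Y_1$ be the sum of all targets.

\begin{ppn}\label{pp:blocks}
We have $\dtv(T,W_0+Y_1)\lesssim\delta\min\{1,\mu\}$.
\end{ppn}

\begin{proof}
We replace the blocks in order. Consider a block with anchor $v$, count $\xi$ and target $\eta$. Let $W,Y'$ be as above and let $|f|\le1$. We first replace $\xi$ by an independent copy, and then replace that copy by $\eta$.

\emph{Step 1: decoupling.} By symmetry of the colors we may fix $X_v=1$. Let $X'$ be an independent coloring with $X'_v=1$. Pass from $\xi(X)$ to $\xi(X')$ by changing one vertex at a time, while $W=W(X)$ stays unchanged.

Consider the step at a vertex $u\ne v$. Let $\xi^b$ be the value of $\xi$ on the current mixture of $X$ and $X'$ when $u$ is given color $b$. Let $W^b$ be the value of $W+Y'$ when $X_u$ is set to $b$. Every star of the block contains $v$, so $\xi^b$ takes a common value $\xi^\circ$ for all $b\ne1$. Summing over the values of $X_u$ and $X'_u$, the decrease in the expectation of $f$ at this step is
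\begin{equation}\label{eq:swap}
p^2\sum_{b\ne1}\E\big[f(\xi^1+W^1)-f(\xi^\circ+W^1)-f(\xi^1+W^b)+f(\xi^\circ+W^b)\big].
\end{equation}
Let $\cG_b$ be generated by $X'$ and by the classes of the colors $1$ and $b$ in $X$, omitting $u$. The variables $\xi^1$, $\xi^\circ$ and $W^1-W^b$ are $\cG_b$-measurable. By \eqref{eq:second}, the $b$-th expectation in \eqref{eq:swap} has modulus at most
\[
\E\big[(\xi^1-\xi^\circ)\,|W^1-W^b|\,\sm(W^b\mid\cG_b)\big].
\]
Here $\xi^1-\xi^\circ$ counts the stars $(w,S)$ of the block such that $u\in S$ and $S\setminus\{u\}$ has color $1$ in the mixture. Also $|W^1-W^b|$ is at most the number of stars $(w',S')$ outside the block such that $u\in S'$ and $S'\setminus\{u\}$ is entirely of color $1$, or entirely of color $b$, in $X$.

Expand the product. Each pair of stars gives two events. Each event prescribes at least one of $X_y,X'_y$ for every $y\in(S\cup S')\setminus\{u,v\}$, so it has probability at most $p^{|S\cup S'|-2}$. Conditionally on such an event, Lemma \ref{lm:hybrid} bounds the mean of $\sm(W^b\mid\cG_b)$ by $O(1/(1+\sigma))$. Summing over $b$ and $u$, the cost of decoupling is at most a constant times the overlap of the block, divided by $1+\sigma$. By Lemma \ref{lm:overlap}, the total over all blocks is $O(\delta\sigma/(1+\sigma))$.

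\emph{Step 2: changing the law.} For variables with values in $\{0,1,\dots\}$ define
\[
\zeta(\xi,\eta):=\sum_{j\ge1}|\E(\xi-j)_+-\E(\eta-j)_+| .
\]
We use the identity $z^x=1+x(z-1)+(z-1)^2\sum_{j\ge1}(x-j)_+z^{j-1}$. As $\E\xi=\E\eta$, it shows that replacing the independent copy by $\eta$ costs at most $\zeta(\xi,\eta)\sm(W+Y')$. If $\xi$ is smaller than $\eta$ in the increasing convex order, then
\begin{equation}\label{eq:icx}
\zeta(\xi,\eta)=\E\binom\eta2-\E\binom\xi2 .
\end{equation}
For a minor block this gives $\zeta\lesssim p^{2r}$. By \eqref{eq:Ev}, the minor blocks anchored at $v$ contribute $O(p^r\delta^{r-1}x_v)=O(\delta x_v^r)$ in total.

For the main block of $v$, let $\xi^*:=\binom{M^*}{r}$ with $M^*\sim\Pois(x_v)$. Both $\xi$ and $\eta$ are smaller than $\xi^*$ in the increasing convex order. This is because $\xi\le\binom{M_v}{r}$, because $\Bin(d_v,p)$ is smaller than $\Pois(x_v)$ in the convex order, and because $\theta_v\le x_v$. Counting pairs of distinct $r$-sets by the size of their union gives
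\[
\E\binom{\xi^*}{2}=\sum_{j=r+1}^{2r}\beta_jx_v^j,
\]
with coefficients $\beta_j$ depending only on $r$. The same formula holds for $\eta$ with $\theta_v^j$ in place of $x_v^j$, and for $\binom{M_v}{r}$ with $j!\binom{d_v}{j}p^j=x_v^j-O(px_v^{j-1})$ in place of $x_v^j$. If $v\in B$, then $\xi=\binom{M_v}{r}$. If $v\notin B$, passing from $\binom{M_v}{r}$ to $\xi$ loses only pairs with a member in $\cE_v$, and their expected number is $O(p^r|\cE_v|x_v)$. The triangle inequality, \eqref{eq:icx}, \eqref{eq:Ev} and \eqref{eq:theta} now give
\[
\zeta(\xi,\eta)\lesssim p(x_v^r+x_v^{2r-1})+\delta^{r-1}x_v^2\lesssim\delta x_v^r .
\]
In the last step we used $px_v^{r-1}\le p+px_v^r\lesssim\delta$.

By Lemma \ref{lm:hybrid}, the total cost of Step 2 is also $O(\delta\sigma/(1+\sigma))$. Since $\sigma\lesssim\mu$, the proposition follows.
\end{proof}

\subsection{Contribution from the Remainder}\label{sec:rem}

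We need a general expansion. Let $\Gamma$ be a finite graph of maximum degree at most $D$, where $D\ge1$, whose vertices are colored uniformly with $c$ colors. Consider a finite family of indices $\alpha$. Each has a nonempty connected vertex set $A_\alpha$ of size at most $r+1$, a set of colors $\cC_\alpha$, and a \emph{mark} $z_\alpha$ in a commutative Banach algebra with $\|1\|=1$. Let $I_\alpha$ indicate that $A_\alpha$ is monochromatic with color in $\cC_\alpha$, and let $p_\alpha:=\E I_\alpha$. Write $\alpha\sim\beta$ if $A_\alpha\cap A_\beta\ne\emptyset$, allowing $\alpha=\beta$, and put
\[
q_{\alpha\beta}:=p_\alpha p_\beta+\mathbf 1\{\alpha\ne\beta\}\,\E I_\alpha I_\beta .
\]

\begin{lem}\label{lm:expansion}
Suppose that $D/c$ is small enough in terms of $r$, and that
\begin{itemize}
\item[(i)] for each vertex set $C$, every product of marks of distinct indices with $A_\alpha\subseteq C$ has norm at most $2^{|C|}$;
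\item[(ii)] for each vertex $u$, the sets $\cC_\alpha$ with $A_\alpha=\{u\}$ together contain at most $D$ colors.
\end{itemize}
Then there are elements $b_{\alpha\beta}$ with $\|b_{\alpha\beta}\|\lesssim q_{\alpha\beta}$ such that
\[
\E\prod_\alpha z_\alpha^{I_\alpha}=\exp\Big(\sum_\alpha p_\alpha(z_\alpha-1)+\sum_{\alpha\sim\beta}b_{\alpha\beta}(z_\alpha-1)(z_\beta-1)\Big).
\]
\end{lem}

\begin{proof}
Fix a subfamily $\cA$ of indices. For a vertex set $U$, let $F_U$ be the product of $z_\alpha^{I_\alpha}$ over those $\alpha\in\cA$ with $A_\alpha\subseteq U$. Given sets $\cK=(K_u)$ of forbidden colors, put
\[
\Xi(U,\cK):=\E\big[F_U\,\mathbf 1\{X_u\notin K_u\text{ for all }u\in U\}\big].
\]
Define $\Xi(U,\cK;A,a)$ in the same way, with the added requirement that all of $A$ has color $a$. Call $(U,\cK)$ \emph{admissible} if $|K_u|+\deg_{\Gamma[U]}(u)\le D$ for all $u\in U$. We prove by induction on $|U|$ that for admissible pairs $\Xi(U,\cK)$ is invertible and, for all $u\in U$ and all colors $a$,
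\begin{equation}\label{eq:ind}
\Big\|\frac{\Xi(U,\cK)}{\Xi(U\setminus\{u\},\cK)}-1\Big\|\le\frac12,\qquad
\Big\|\frac{\Xi(U,\cK;\{u\},a)}{\Xi(U,\cK)}\Big\|\le\frac6c .
\end{equation}

The base case is $\Xi(\emptyset,\cK)=1$. Let $A\subseteq U$ be connected, with $u\in A$. Summing over the monochromatic component $C$ of $\Gamma[U]$ that contains $A$ gives
\begin{equation}\label{eq:cluster}
\Xi(U,\cK;A,a)=\sum_Cc^{-|C|}\phi(C,a)\,\Xi(U\setminus C,\cK^{C,a}).
\end{equation}
Here $\cK^{C,a}$ also forbids $a$ at the neighbors of $C$. The factor $\phi(C,a)$ is zero if $a$ is forbidden somewhere in $C$. Otherwise it is the product of the $z_\alpha$ with $\alpha\in\cA$, $A_\alpha\subseteq C$ and $a\in\cC_\alpha$. The pair $(U\setminus C,\cK^{C,a})$ is admissible, since a vertex that gains a forbidden color also loses a neighbor.

By induction, deleting a further vertex from $U\setminus\{u\}$ multiplies $\Xi$ by an element of norm at most $2$. Each of the at most $D|C|$ new prohibitions multiplies it by an element within $6/c$ of $1$. Hence
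\[
\big\|\Xi(U\setminus C,\cK^{C,a})/\Xi(U\setminus\{u\},\cK)\big\|\le2^{|C|}e^{6D|C|/c}\le3^{|C|},
\]
and for $C=\{u\}$ this ratio is $1+O(D/c)$. A connected $C\supseteq A$ with $i$ further vertices is encoded, by breadth-first search, as a choice of $i$ among at most $(|A|+i)D$ neighbor positions. So there are at most $e^{|A|+i}D^i$ such sets. After division by $\Xi(U\setminus\{u\},\cK)$, their terms in \eqref{eq:cluster} have total norm at most
\begin{equation}\label{eq:tail}
(6e/c)^{|A|+i}D^i .
\end{equation}
Taking $A=\{u\}$, we obtain
\[
c\,\Xi(U,\cK;\{u\},a)/\Xi(U\setminus\{u\},\cK)=\phi(\{u\},a)+O(D/c).
\]
Now $\|\phi(\{u\},a)\|\le2$, and $\phi(\{u\},a)=1$ for all but at most $2D$ colors. Averaging over $a$ gives the first bound in \eqref{eq:ind}. Invertibility and the second bound follow, and the induction is complete.

From now on no color is forbidden. Write $F_\cA:=\prod_{\alpha\in\cA}z_\alpha^{I_\alpha}$ and $\langle\xi\rangle_\cA:=\E[\xi F_\cA]/\E F_\cA$. Summing \eqref{eq:tail} over $i$ and over the relevant colors, with $A=A_\beta$ or $A=A_\alpha\cup A_\beta$, gives
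\begin{equation}\label{eq:tilt}
\|\langle I_\beta\rangle_\cA\|\lesssim p_\beta,\qquad \|\langle I_\alpha I_\beta\rangle_\cA\|\lesssim\E I_\alpha I_\beta\quad(\alpha\sim\beta),
\end{equation}
uniformly in $\cA$. If $\cA$ and $\cA'$ differ only in indices $\beta\sim\alpha$, then they give the same $\Xi$ on the complement of $A_\alpha$. In that case $\|\E F_{\cA'}/\E F_\cA\|\lesssim1$ by \eqref{eq:ind}.

Let $\alpha\notin\cA$. Start from the indices of $\cA$ whose sets miss $A_\alpha$; their product is independent of $I_\alpha$. Add the indices $\beta\sim\alpha$ of $\cA$ one at a time, and let $\cA_\beta$ be the family present just before $\beta$ is added. Since $z_\beta^{I_\beta}=1+(z_\beta-1)I_\beta$,
\[
\langle I_\alpha\rangle_\cA-p_\alpha=\sum_{\beta\in\cA,\ \beta\sim\alpha}(z_\beta-1)\,\big\langle(I_\alpha-p_\alpha)I_\beta\big\rangle_{\cA_\beta}\,\frac{\E F_{\cA_\beta}}{\E F_\cA}.
\]
By \eqref{eq:tilt}, the coefficient of $z_\beta-1$ has norm $O(q_{\alpha\beta})$. Finally,
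\[
\frac{\E F_{\cA\cup\{\alpha\}}}{\E F_\cA}=1+(z_\alpha-1)\langle I_\alpha\rangle_\cA=\exp\big((z_\alpha-1)\langle I_\alpha\rangle_\cA+(z_\alpha-1)^2O(p_\alpha^2)\big),
\]
where the logarithmic series converges because $p_\alpha\le D/c$ is small. Multiplying these identities over all indices, taken in any order, proves the lemma.
\end{proof}

\begin{ppn}\label{pp:rem}
Let $Y_0:=\sum_{v\in\cP}\binom{T_v}{r}+\sum_{S:\,S\cap\cR=\emptyset}k(S)P_S$. Then $\dtv(W_0,Y_0)\lesssim\delta\min\{1,\mu\}$.
\end{ppn}

\begin{proof}
By \eqref{eq:P}, errors of size $O(\delta)$ that arise only when $\cP\neq\emptyset$ are acceptable. Two vertices of $\cP$ share a color with probability at most $p|\cP|^2\lesssim\delta$. We therefore fix distinct colors on $\cP$.

Let $\Gamma$ be the graph on $V\setminus\cP$ whose edges are the edges of $G$ between low vertices. We work with absolutely summable power series in $z$ and $(y_v)_{v\in\cP}$, under the $\ell^1$ norm. There are two kinds of indices.
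\begin{itemize}
\item[--] An edge $vu$ of $G$, with $v\in\cP$ and $u\notin\cP$, has vertex set $\{u\}$, color set $\{X_v\}$, mark $y_v$ and \emph{type} $v$.
\item[--] A set $S$ with $S\cap\cR=\emptyset$, $k(S)\ge1$ and $|S\cap\cP|\le1$ has vertex set $S\setminus\cP$, mark $z^{k(S)}$ and \emph{type} $k(S)$. Its color set is $\{X_v\}$ if $S\cap\cP=\{v\}$, and contains all colors otherwise.
\end{itemize}
Such a set $S$ has a low center, so $S\setminus\cP$ is connected in $\Gamma$; its indicator has mean $p^r$. All products of marks have norm $1$, and $|\cP|\le n\le D$. Thus Lemma \ref{lm:expansion} applies. It expresses the joint generating function of $(M_v)_{v\in\cP}$ and the second sum in \eqref{eq:W0} as $e^{\Theta+R}$. Here $\Theta=\sum_t\Lambda_t(z_t-1)$, where $z_t$ is the mark of type $t$ and $\Lambda_t$ is the sum of $p_\alpha$ over that type, and $R$ is the quadratic term.

Let $Q_{tt'}$ be the sum of $q_{\alpha\beta}$ over $\alpha\sim\beta$ of types $t$ and $t'$. We claim that
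\begin{equation}\label{eq:eps}
\varepsilon:=\sum_{t,t'}\frac{Q_{tt'}}{\sqrt{(1+\Lambda_t)(1+\Lambda_{t'})}}\lesssim\delta\min\{1,\mu\}.
\end{equation}

\emph{Two sets.} Given $S$, there are $O(D^i)$ indices $S'\sim S$ with $|S'\setminus S|=i$, because the low center of $S'$ lies in $S$ or is adjacent to a low vertex of $S$. For $i\ge1$ we have $q_{SS'}\le2p^{r+i}$, and $q_{SS}=p^{2r}$. Hence
\begin{equation}\label{eq:SS}
\sum_{S'\sim S}q_{SS'}\lesssim\delta p^r .
\end{equation}
By symmetry $Q_{kl}\lesssim\delta\min\{\Lambda_k,\Lambda_l\}$. As $\Lambda_k\le\mu$, these terms satisfy \eqref{eq:eps}.

\emph{Two edges.} Here $q_{\alpha\beta}=p^2$, since the colors on $\cP$ are distinct. Thus $Q_{vv'}\le px_*$, and the total is $O(\delta)$ by \eqref{eq:P}.

\emph{An edge and a set.} Let $\rho_{vk}\le\Lambda_k$ be $p^r$ times the number of indices $S\ni v$ of type $k$. Then $Q_{vk}\lesssim\rho_{vk}+p\Lambda_k$, and $p\Lambda_k\le\delta$. By H\"older's inequality and \eqref{eq:deg},
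\[
\rho_{vk}\le p\sum_{w\sim v,\ d_w\ge r}x_w^{r-1}\lesssim x_v^{1/r}\delta^{(r^2-1)/r}\le x_v^{1/2}\delta^{3/2}.
\]
Hence $\rho_{vk}/\sqrt{1+\Lambda_k}\le\rho_{vk}^{2/3}\lesssim x_v^{1/3}\delta$. As $\Lambda_v\ge x_v/2$, these terms sum to $O(\delta\sum_{v\in\cP}x_v^{-1/6})=O(\delta)$. This proves \eqref{eq:eps}.

For every integer $m\ge1$, unimodality of the Poisson law gives
\[
\|(z_t-1)e^{\Theta/2m}\|\le2\max_j\P\big(\Pois(\Lambda_t/2m)=j\big)\lesssim\sqrt{m/(1+\Lambda_t)} .
\]
So $\|Re^{\Theta/m}\|\le Cm\varepsilon$ with $C=C(r)$. Since $\varepsilon$ is small,
\[
\|e^{\Theta+R}-e^\Theta\|\le\sum_{m\ge1}\frac{\|Re^{\Theta/m}\|^m}{m!}\le\sum_{m\ge1}(Ce\varepsilon)^m\lesssim\varepsilon .
\]
Thus, at a cost of $O(\varepsilon)$ in total variation, the $M_v$ and the second sum in \eqref{eq:W0} may be replaced jointly by independent variables $\Pois(\Lambda_v)$ and $\sum_kk\Pois(\Lambda_k)$.

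It remains to adjust the parameters. We have $|\Lambda_v-\theta_v|\le p(|\cP|+r)$ for $v\in\cP$. The sets that contribute to $Y_0$ but are not indices contain two vertices of $\cP$ and a low center, so their $P_S$ have total mean at most $p^r|\cP|^2(cx_*)D^{r-2}\le p|\cP|^2x_*$. By \eqref{eq:P}, both adjustments cost $O(\delta)$.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{th:main}}

By Propositions \ref{pp:blocks} and \ref{pp:rem}, $\dtv(T,Y_0+Y_1)\lesssim\delta\min\{1,\mu\}$. Collecting terms, $Y_0+Y_1$ has the law of
\[
\sum_{v\text{ hub}}\binom{T_v}{r}+Z+\sum_{k=2}^{r+1}kZ_k,
\]
where $Z$ is an independent Poisson variable with mean $\lambda:=\sum_{w\text{ low}}\theta_w^r/r!\le\mu$.

The Stein--Chen bound for size-bias couplings \cite[Theorem 4.13]{Ross} states that $\dtv(W,\Pois(\lambda))\le\min\{1,\lambda\}\,\E|W+1-W^s|$, where $W\ge0$ is integer valued with mean $\lambda$ and $W^s$ has its size-biased law. For independent nonnegative integer-valued $\eta_w$ with total mean $\lambda$, size-biasing one summand gives
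\begin{equation}\label{eq:stein}
\dtv\Big(\sum_w\eta_w,\Pois(\lambda)\Big)\le\min\{1,\lambda^{-1}\}\sum_w\big((\E\eta_w)^2+\E\eta_w(\eta_w-1)\big).
\end{equation}
Take $\eta_w=\binom{T_w}{r}$ for low $w$. Then $\theta_w\le x_w\lesssim\delta$, so the $w$-th summand on the right is $O(\theta_w^{r+1})=O(\delta\,\E\eta_w)$. Replacing $Z$ by $\sum_{w\text{ low}}\eta_w$ therefore costs $O(\delta\min\{1,\mu\})$, and produces $Y$. \qed

\subsection{Proofs of Theorem \ref{th:lower} and Corollary \ref{cor:range}}

For $G=K_m$ we have $T=(r+1)W$, where $W$ now counts the monochromatic $(r+1)$-sets. Also $\delta\asymp m/c$ and $\lambda:=\E W=\mu/(r+1)$. Let $Y$ be as in \eqref{eq:class}, and suppose that $\varepsilon:=\dtv(T,Y)$ is small; otherwise there is nothing to prove.

We first reduce to a Poisson law. Let $\omega:=e(1/(r+1))$. Every summand $\eta$ of $Y$ other than $(r+1)Z_{r+1}$ satisfies $|\E\omega^\eta|\le1-\kappa\P(\eta\neq0)$. For $kZ_k$ with $k\le r$ this follows from the Poisson characteristic function. For $\binom{T_v}{r}$ it follows from Lemma \ref{lm:weyl} if $\theta_v\ge L_0$, and from the probabilities of the values $0$ and $1$ otherwise. Since $\omega^T=1$,
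\[
1-2\varepsilon\le|\E\omega^Y|\le\exp\Big(-\kappa\sum_\eta\P(\eta\ne0)\Big).
\]
So all these summands vanish except with probability $O(\varepsilon)$. Hence $\varepsilon':=\dtv(W,\Pois(\lambda'))\lesssim\varepsilon$, where $\lambda'=\E Z_{r+1}$.

Apply Lemma \ref{lm:expansion} with $\Gamma=K_m$, $D=m$, one index for each $(r+1)$-set, and all marks equal to $z$. Use the algebra of power series with norm $\|\sum_jf_jz^j\|=\sum_j(1+j)|f_j|$. Condition (i) holds because $\binom{|C|}{r+1}\le2^{|C|}-1$. Together with the count behind \eqref{eq:SS}, this gives
\[
\E z^W=\exp\big(\lambda(z-1)+b(z)(z-1)^2\big),\qquad\|b\|\lesssim\lambda\delta .
\]
In particular, $|b(z)-b(1)|\lesssim\lambda\delta|z-1|$ for $|z|=1$. Indicators of distinct sets have nonnegative covariance. Keeping only the pairs that share $r$ vertices, we get
\[
2b(1)=\Var W-\lambda\ge\lambda\big((r+1)(m-r-1)(p-p^r)-p^r\big)\gtrsim\lambda\delta .
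\]

Let $t_0:=\kappa\min\{1,\lambda^{-1/2}\}$, and let $z=e^{it}$ with $0\le t\le t_0$. Then $|\E z^W|\ge\frac12$. Consequently
\[
h(t):=(\lambda'-\lambda)(z-1)-b(z)(z-1)^2
\]
satisfies $|e^{h(t)}-1|\le4\varepsilon'$. As $h$ is continuous and $h(0)=0$, it follows that $|h(t_0)|\le8\varepsilon'$. Taking the imaginary part of $h/(z-1)$ at $t=t_0$ removes the unknown $\lambda'$, and for small $\kappa$ gives
\[
\frac{\varepsilon'}{t_0}\gtrsim\big|\operatorname{Im}\big(b(z)(z-1)\big)\big|\ge b(1)\sin t_0-O(\lambda\delta t_0^2)\gtrsim\lambda\delta t_0 .
\]
Therefore $\varepsilon\gtrsim\lambda\delta t_0^2\asymp\delta\min\{1,\mu\}$, which proves Theorem \ref{th:lower}.

The upper bound in Corollary \ref{cor:range} is Theorem \ref{th:main}. For the lower bound, assume $a_r\le1$ and take $G=K_m$ with $m=\lfloor a_r(Mc^r)^{1/(r+1)}\rfloor$. For large $c$ we have $r+2\le m\le a_rc$ and $M\lesssim\mu\le M$, so Theorem \ref{th:lower} applies. \qed

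\section{Examples}\label{sec:examples}

\begin{example}[Bounded mean]\label{ex:bm}
Assume the hypotheses of \cite{BM}. That is, $c\to\infty$, the $j$-th largest degree divided by $c$ tends to $\bar\theta_j$, and $c^{-r}$ times the number of $(r+1)$-sets with exactly $k$ centers tends to $\bar\lambda_k$. Then $\mu\to\sum_kk\bar\lambda_k$ and $\delta\to0$.

By \eqref{eq:theta}, $0\le x_v-\theta_v\lesssim\delta$ for all hubs, and the same is trivially true for low vertices. By \eqref{eq:nbr}, there are $O(\delta\mu c^r)$ sets that have a center in $B$ and a second center. Hence $\lambda_k\to\bar\lambda_k$ for $k\ge2$, and $\sum_v\theta_v^r/r!\to\bar\lambda_1$. Keep the $j$ vertices of largest degree, apply \eqref{eq:stein} to the others, and let $j\to\infty$. This shows that $Y$, and hence $T$, converges to \eqref{eq:class} with parameters $\bar\theta_j$, $\bar\lambda_1-\sum_j\bar\theta_j^r/r!$ and $\bar\lambda_2,\dots,\bar\lambda_{r+1}$. This is the limit in \cite{BM}.
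\end{example}

\begin{example}[Triangle-free graphs]
Two centers of a set form a triangle with any third vertex of it. If $G$ is triangle-free, then $\lambda_k=0$ for $k\ge2$ and $\theta_v^r=r!\binom{d_v}{r}/c^r$. The counts at different vertices can then be replaced by independent ones. For instance, in $K_{a,b}$ with $a\le b$ the error is $O((ab^r)^{1/(r+1)}/c)$, even when $b$ is much larger than $c$.
\end{example}

\begin{example}[A cone over cliques]\label{ex:cone}
Let $r=2$, and join a vertex $v$ to every vertex of $a$ disjoint copies of $K_b$, where $a\sim c^{11/15}$ and $b\sim c^{2/3}$. Then $\mu\asymp c^{4/5}$, $\delta\asymp c^{-1/15}$ and $B=\{v\}$. Theorem \ref{th:main} gives
\[
\dtv\Big(T,\binom{T_v}{2}+2Z_2+3Z_3\Big)\lesssim c^{-1/15},\qquad \lambda_2=\frac{a}{c^2}\binom b2\to\infty .
\]
So $T$ is asymptotically uniform modulo $3$. No three vertices span exactly two $2$-stars, and the term $2Z_2$ never occurs in the limits of Example \ref{ex:bm}. Here it is essential. If each triangle through $v$ were counted as a jump of size $3$, we would get a variable $\binom{T_v}{2}+3Z_3$, which is never congruent to $2$ modulo $3$.
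\end{example}

\section{Conclusion and Open Problems}\label{sec:conclusion}

For fixed $r$, Theorems \ref{th:main} and \ref{th:lower} determine both the worst-case error of the approximation \eqref{eq:class} and the range of means in which it holds for all graphs. We have not tracked the dependence of $C_r$ on $r$, and it would be interesting to know what happens when $r$ grows with $c$.

A second question concerns unequal color probabilities. The number of matching neighbors of a hub then depends on the color of the hub, so mixed Poisson variables should replace the $T_v$. We do not know the optimal error in that setting.

\end{document}
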